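# A short proof of Mokhov's theorem on compatible metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokhov proved that two pseudo-Riemannian metrics are almost compatible exactly when the operator relating them has zero Nijenhuis tensor, and that they are then compatible if this operator has distinct eigenvalues. We give a short proof from the definitions. In normal coordinates for one of the metrics, the curvature assertion reduces to the fact that matrices commuting with a matrix with distinct eigenvalues commute with each other. The proof treats real and non-real eigenvalues alike, and it works unchanged when each eigenvalue has a single Jordan block.

## 1. The theorem

A *metric* is a smooth nondegenerate symmetric contravariant tensor $g=(g^{ij})$ of any signature. We also view it as a map $T^*M\to TM$. Let $\nabla$ be its Levi-Civita connection, with Christoffel symbols $\Gamma^j_{sk}$. As in [1], put
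$$
\Gamma^{ij}_k=g^{is}\Gamma^j_{sk},\qquad
R^{ij}_{kl}=g^{is}\bigl(\partial_l\Gamma^j_{sk}-\Gamma^j_{rk}\Gamma^r_{sl}\bigr)-(k\leftrightarrow l).
$$

Given metrics $g_1,g_2$ and constants $a,b$, consider $g=ag_1+bg_2$ on the open set where it is nondegenerate. Objects built from $g_1$ or $g_2$ carry the corresponding subscript. The two metrics are *almost compatible* if, for all $a,b$,
$$
\Gamma^{ij}_k=a\,\Gamma^{ij}_{1,k}+b\,\Gamma^{ij}_{2,k}. \tag{A}
$$
They are *compatible* if, in addition,
$$
R^{ij}_{kl}=a\,R^{ij}_{1,kl}+b\,R^{ij}_{2,kl}. \tag{B}
$$
Both identities are trivial when $ab=0$, so we always assume $ab\ne0$.

Put $L=g_1g_2^{-1}$. Its eigenvalues are the roots of $\det(g_1-\lambda g_2)=0$, and its Nijenhuis tensor is
$$
N(X,Y)=[LX,LY]-L[LX,Y]-L[X,LY]+L^2[X,Y].
$$

**Theorem** (Mokhov [1, Theorems 2.4 and 3.1]).

1. *The metrics $g_1,g_2$ are almost compatible if and only if $N=0$.*
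2. *If $N=0$ and the eigenvalues of $L$, real or complex, are distinct, then $g_1,g_2$ are compatible.*

## 2. Earlier proofs and what is new

Flat pencils of metrics were introduced by Dubrovin [4]. Ferapontov proposed studying them through the Nijenhuis tensor; see the account in [1, §2].

Mokhov proves part 1 through three identities relating $N$ to an auxiliary tensor. The index calculation behind them is written out in [2, §3]. For part 2 he uses Nijenhuis's integrability theorem [5] to diagonalise both metrics on a neighbourhood. He then computes the curvature components of a diagonal metric case by case.

The simplest treatment I know is that of David and Strachan [3]. They give a short proof of part 1 from the Koszul formula (their Theorem 5). Their treatment of curvature has three stages:

- A second, longer Koszul computation gives a symmetry of the difference of the two connections (Proposition 6).
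- Expanding the curvature in the pencil parameter, and reducing the resulting eight-term expression, gives a criterion for compatibility (Theorem 7).
- These results are restated in terms of a multiplication on $T^*M$, extending Dubrovin's relations for flat pencils (Propositions 9 and 10).

They reprove part 2 in an appendix. I have not consulted the text of that appendix, so the comparison here is with Sections 2–4 of [3].

**The contribution of this note is the direct proof of part 2.** At the centre of normal coordinates for $g_2$, identity (A) says that the contravariant Christoffel symbols of $g$ and $g_1$ are proportional. This has two consequences.

- The required symmetry follows at once from the fact that the connection of the combined metric $g$ is torsion-free. No second Koszul computation is needed.
- The nonlinear part of the curvature vanishes separately for $g$, $g_1$ and $g_2$. No expansion in the pencil parameter, intermediate criterion or integrability theorem is needed.

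The proof of part 1 below is David and Strachan's argument, shortened by applying it only to coordinate differentials. Formula (3) is a form of the standard expression for curvature in contravariant Christoffel symbols (compare [4]), and we derive it. The linear algebra is classical.

## 3. Proof of the theorem

### Part 1

Put $X^i=g\,du^i$ and $\omega^{ij}=\Gamma^{ij}_k\,du^k=-\nabla_{X^i}du^j$. Since $\nabla$ preserves $g$ and has no torsion,
$$
\omega^{ij}+\omega^{ji}=-dg^{ij},\qquad
\omega^{ji}-\omega^{ij}=g^{-1}[X^i,X^j]. \tag{1}
$$
The first expression is linear in $g$, so the part of (A) symmetric in $i,j$ always holds.

For the skew part, write $X=g_2\,du^i$ and $Y=g_2\,du^j$. We have $g_1=Lg_2$ and $g=(aL+b)g_2$. After applying $g$, the skew part of (A) therefore reads
$$
[(aL+b)X,(aL+b)Y]=(aL+b)\bigl(aL^{-1}[LX,LY]+b[X,Y]\bigr).
$$
The terms in $a^2$ and $b^2$ cancel, and the right side minus the left side is $ab\,L^{-1}N(X,Y)$. The fields $g_2\,du^i$ form a frame, and near each point some combination with $ab\neq0$ is nondegenerate. Hence (A), in any chart, is equivalent to $N=0$. ∎

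### Part 2

For any metric $g$, let $K^j$ be the matrix with entry $\Gamma^{sj}_k$ in row $s$ and column $k$. The matrix $g^{-1}K^j=(\Gamma^j_{sk})$ is symmetric, so
$$
K^jg=g\,(K^j)^{T}. \tag{2}
$$
By the product rule and the first identity in (1),
$$
g^{is}\bigl(\partial_l\Gamma^j_{sk}-\Gamma^j_{rk}\Gamma^r_{sl}\bigr)
=\partial_l\Gamma^{ij}_k-\bigl(\partial_lg^{is}+\Gamma^{is}_l\bigr)\Gamma^j_{sk}
=\partial_l\Gamma^{ij}_k+\Gamma^j_{ks}\,g^{sr}\,\Gamma^i_{rl}.
$$
In the last term, exchanging $k,l$ has the same effect as exchanging $i,j$. Thus
$$
R^{ij}_{kl}=\partial_l\Gamma^{ij}_k-\partial_k\Gamma^{ij}_l+\bigl(g^{-1}(K^jK^i-K^iK^j)\bigr)_{kl}. \tag{3}
$$

Now suppose $N=0$, so that (A) holds in every chart. Fix a point $p$ where $g=ag_1+bg_2$ is nondegenerate. Since (B) is a tensor identity, we may check it at $p$ in normal coordinates for $g_2$ centred at $p$. At that point,
$$
K_2^j=0\qquad\text{and, by (A),}\qquad K^j=aK_1^j. \tag{4}
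$$

By (2) and (4), the relation $K_1^jh=h(K_1^j)^T$ holds at $p$ for $h=g_1$ and for $h=g$. It is linear in $h$, so it also holds for $h=g_2$. Therefore
$$
K_1^jL=K_1^j\,g_1g_2^{-1}=g_1(K_1^j)^Tg_2^{-1}=g_1g_2^{-1}K_1^j=LK_1^j. \tag{5}
$$
Since $L(p)$ has distinct eigenvalues, all the matrices $K_1^j(p)$ are diagonal in a complex eigenbasis of $L(p)$. Hence they commute with each other.

By (4), the commutator in (3) now vanishes at $p$ for each of $g_1$, $g_2$ and $g$. Only the derivative terms remain, so (B) at $p$ follows by differentiating (A). ∎

## 4. Further consequences

The proof of the theorem is complete, and it uses nothing from this section.

### Jordan blocks

An operator is *cyclic*, or *gl-regular*, if each of its complex eigenvalues has exactly one Jordan block. Equivalently, there is a vector $v$ such that $v,Lv,L^2v,\dots$ span the space.

**Corollary 1.** *If $N=0$ and $L$ is cyclic on a dense subset of $M$, then $g_1,g_2$ are compatible.*

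*Proof.* Distinct eigenvalues were used only to deduce from (5) that the matrices $K_1^j(p)$ commute. Suppose instead that $L=L(p)$ has a cyclic vector $v$, and let $K$ commute with $L$. Write $Kv=q(L)v$ with $q$ a polynomial. Then $KL^mv=q(L)L^mv$ for all $m$, so $K=q(L)$. Any two such matrices commute. Thus (B) holds on a dense subset of the domain of $g$, and by continuity on all of it. ∎

For example, take arbitrary functions $e,f$ of two variables, with $f$ nowhere zero. The metrics
$$
g_1=\begin{pmatrix}e+f&f\\ f&0\end{pmatrix},\qquad
g_2=\begin{pmatrix}e&f\\ f&0\end{pmatrix}
$$
are compatible, because $L$ is a constant Jordan block. Here the eigenvalues coincide everywhere.

I have not seen Corollary 1 stated, although it can also be deduced from Propositions 9 and 10 of [3].

### Arbitrary spectrum

Define a tensor by $(D^j)^s_k=g_1^{sr}(\Gamma^j_{1,rk}-\Gamma^j_{2,rk})$.

**Corollary 2.** *If $N=0$, then*
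$$
R^{ij}_{kl}-aR^{ij}_{1,kl}-bR^{ij}_{2,kl}
=ab\,\bigl(g^{-1}L^{-1}(D^iD^j-D^jD^i)\bigr)_{kl}.
$$

*Proof.* Both sides are tensors. At the centre of normal coordinates for $g_2$ we have $D^j=K^j_1$. By (A), (3) and (4), the left side is the $(k,l)$ entry of
$$
(ag_1^{-1}-a^2g^{-1})(D^iD^j-D^jD^i).
$$
The first factor equals $ag^{-1}(g-ag_1)g_1^{-1}=ab\,g^{-1}L^{-1}$. ∎

So an almost compatible pair is compatible exactly when the matrices $D^j$ commute. This recovers the criterion of David and Strachan [3, Proposition 10].

### The diagonal normal form

Mokhov's explicit description [1, Theorem 4.1] also follows, with no further curvature computation. The diagonalisation step below is the classical argument going back to Nijenhuis [5]. There is no summation in this subsection.

**Corollary 3.** *Any two metrics of the form*
$$
g_2^{ij}=h^i(u)\,\delta^{ij},\qquad g_1^{ij}=f^i(u^i)\,h^i(u)\,\delta^{ij} \tag{6}
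$$
*are compatible. Conversely, every almost compatible pair with distinct real eigenvalues has this form in suitable local coordinates.*

*Proof.* If $e_1,\dots,e_n$ is a frame with $Le_i=f^ie_i$, the Leibniz rule gives
$$
N(e_i,e_j)=(L-f^i)(L-f^j)[e_i,e_j]+(f^i-f^j)\bigl(e_i(f^j)\,e_j+e_j(f^i)\,e_i\bigr). \tag{7}
$$
For the pair (6), taking $e_i=\partial_i$ shows that $N=0$. The theorem then gives compatibility wherever the $f^i$ are distinct. Near any other point, replace each $f^m$ by $f^m+m\varepsilon$. For small $\varepsilon\ne0$ these values are distinct and nonzero at that point, and (B) there follows by letting $\varepsilon\to0$.

Conversely, suppose that $N=0$ and the eigenvalues are real and distinct, and choose a local frame of eigenvectors. The first term of (7) has no component along $e_i$ or $e_j$, so the two terms vanish separately. For $i\neq j$ this gives
$$
[e_i,e_j]\in\operatorname{span}(e_i,e_j),\qquad e_j(f^i)=0.
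$$
By the Frobenius theorem, for each $k$ there is a local function $u^k$ with $du^k\ne0$ and $e_i(u^k)=0$ for all $i\ne k$. These functions are coordinates in which $L=\operatorname{diag}(f^i(u^i))$. Finally, the symmetry of $g_1=Lg_2$ gives $(f^i-f^j)g_2^{ij}=0$, so both metrics are diagonal. ∎

For holomorphic metrics, including complexifications of real-analytic ones, the same proof gives (6) in complex coordinates with no reality assumption on the eigenvalues.
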